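\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*, nosep}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pbm}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cl}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\se}{\sigma_{\delta e}}
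\newcommand{\sw}{\sigma_{\delta w}}

\begin{document}

\title[Expansive operators on $X\oplus\omega$]{Expansive operators on the direct sum\\ of a Banach space and $\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the separable Banach spaces $X$, real or complex, for which $X\oplus\omega$ admits a (metrically) expansive operator, answering for these spaces a problem posed by L\'opez-Mart\'inez and Menet in 2026. They are the spaces carrying an operator whose Weyl defect spectrum contains a vertical segment. For positively expansive operators the segment must be replaced by a disc, and this condition is also sufficient when $X$ has non-trivial type. We further show that, for every Banach space $X$, there is an invertible positively expansive operator on $X\oplus\omega$ exactly when $X$ is isomorphic to a proper subspace of finite codimension. The known absence of expansive operators on $\omega$ is the case $X=\{0\}$. It extends to all hereditarily indecomposable spaces $X$, and to a real space with an unconditional basis, but to no infinite-dimensional complex space with such a basis.
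\end{abstract}

\section{Introduction}

A recurring question in linear dynamics is which spaces carry an \textit{operator}, that is, a continuous linear self-map, with a prescribed behaviour. The answer often reflects how many operators the space has. For example, complex hereditarily indecomposable Banach spaces carry no chaotic operator \cite{BMP}, whereas complex separable Banach spaces with an unconditional Schauder decomposition always carry one \cite{DFGP}.

Here we consider this question for \textit{expansivity}, which has long been studied on Banach spaces \cite{EH,BCDMP} and was brought to locally convex spaces in \cite{BCDFP}. Twice the identity is expansive on any Fr\'echet space with a continuous norm. The existence question raised in \cite[Problem~B]{BCDFP} therefore concerns spaces without such a norm, the simplest being $\omega=\KK^{\NN}$, where $\KK=\RR$ or $\CC$. The following is known:
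\begin{enumerate}[label=$\bullet$]
\item \textbf{The space $\omega$.} No operator on $\omega$ is expansive or positively expansive. This was proved independently by Wu and Wang \cite{WW} and by L\'opez-Mart\'inez and Menet \cite[Theorems~2.5 and~2.8]{LM}.
\item \textbf{The spaces $X\oplus\omega$.} Suppose that a Banach space $X$ has a complemented basic sequence, bounded away from zero, along which the forward shift is continuous. Then $X\oplus\omega$ carries a positively expansive operator, which can be taken invertible if the backward shift is continuous too \cite[Theorems~3.1 and~3.2]{LM}.
\end{enumerate}
These results give no obstruction for infinite-dimensional Banach spaces $X$, and they led to the following problem:

\begin{pbm}[\textbf{\cite[Problem~3.5]{LM}}]\label{Pbm:main}
For which Banach or Fr\'echet spaces $X$ is there an expansive, or a positively expansive, operator on $X\oplus\omega$?
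\end{pbm}

Expansivity is understood in the metric sense. Let $d$ be a translation-invariant metric defining the topology of a Fr\'echet space $Z$. An invertible operator $T$ on $Z$ is \textit{expansive} if there is $c>0$ such that $\sup_{n\in\ZZ}d(T^nz,T^nz')\geq c$ whenever $z\neq z'$. \textit{Positively expansive} operators are defined in the same way with $n\in\NN_0$, and need not be invertible. Both conditions say that some neighbourhood of zero contains no non-zero orbit. By homogeneity, they amount to the existence of a continuous seminorm $p$ such that
\begin{equation}\label{eq:exp}
\sup_n p(T^nz)=\infty\quad\text{for every } z\neq0,
\end{equation}
where $n$ runs over $\ZZ$ or $\NN_0$, respectively. Expansivity for any other compatible metric also implies \eqref{eq:exp}, so our negative results hold for all such metrics.

Our answer to Problem~\ref{Pbm:main} is spectral. For an operator $A$ on a Banach space $X$, complexified if $\KK=\RR$, the \textit{essential defect spectrum} and the \textit{Weyl defect spectrum} are
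\begin{align*}
\se(A)&:=\{\mu\in\CC : \text{the range of } A-\mu \text{ has infinite codimension}\},\\
\sw(A)&:=\se(A)\cup\{\mu\in\CC : A-\mu\text{ is Fredholm of negative index}\}.
\end{align*}
We say that $X$ satisfies (H) if it is weakly compactly generated or if countably many continuous functionals separate its points. Separable spaces, their duals and reflexive spaces all satisfy (H). Segments and discs are always non-degenerate. We prove the following, over both scalar fields:
\begin{enumerate}[label=$\bullet$]
\item \textbf{Expansive operators} (Theorem~\ref{The:exp}). If $X$ satisfies (H), then $X\oplus\omega$ admits an expansive operator if and only if $\sw(A)$ contains a vertical segment for some operator $A$ on $X$.
\item \textbf{Positively expansive operators} (Theorem~\ref{The:pos}). If $X$ satisfies (H) and has non-trivial type, then $X\oplus\omega$ admits a positively expansive operator if and only if $\sw(A)$ contains a disc for some operator $A$ on $X$.
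\item \textbf{Invertible positively expansive operators} (Theorem~\ref{The:inv}). For every Banach space $X$, there is such an operator on $X\oplus\omega$ if and only if $X$ is isomorphic to a proper closed subspace of finite codimension.
\end{enumerate}
The segment and the disc are necessary for every Banach space. We do not know whether (H) or the type assumption can be dropped from the converses, and we do not treat non-normable spaces $X$.

In the second section we prove the necessary conditions, combining the module technique of Wu and Wang \cite{WW} with the Fredholm index. The theorem on $\omega$ is the case $X=\{0\}$. The third section contains the main construction. Since $X$ may have very few operators, we obtain the required dynamics by a compact perturbation of the given operator $A$. On Hilbert spaces, results producing dynamics from spectral conditions by small perturbations go back to Herrero \cite{Herrero}; here we rely on the local theory of Banach spaces instead. In the fourth section we deduce the characterizations and apply the construction to spaces with an unconditional decomposition.

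\section{Non-existence of expansive operators on $X\oplus\omega$}

From now on $X$ is a Banach space. We let $X_\CC:=X$ if $\KK=\CC$. If $\KK=\RR$, then $X_\CC$ is the complexification of $X$ with the norm $\|x+iy\|:=\sup_t\|x\cos t-y\sin t\|$. Operators and functionals extend to $X_\CC$ with the same norm and the same name, and we write $\cl\psi(x):=\cl{\psi(\cl x)}$ for $\psi\in X_\CC^*$. Adjoints are Banach space adjoints on $X_\CC^*$. The unit disc and circle are $\DD$ and $\TT$.

We use the following standard facts (see \cite[Chapter~III]{Muller}):
\begin{enumerate}[label=(F\arabic*)]
\item The set $\se(A)$ is closed and does not change under compact perturbations of $A$. The set $\sw(A)\setminus\se(A)$ is open.
\item We have $\mu\in\se(A)$ if and only if there is a bounded sequence $(\phi_k)$ in $X_\CC^*$, without convergent subsequences, such that $(A^*-\mu)\phi_k\to0$. Such a \textit{singular sequence} can be chosen normalized, with mutual distances at least $1$, and inside any given closed subspace of finite codimension.
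\item If $g$ is entire, then $g(\se(A))\subset\se(g(A))$, because $g(A)-g(\mu)=(A-\mu)h(A)$ with $h$ entire.
\end{enumerate}
We also use the index algebraically. A linear self-map $S$ of a vector space whose range has finite codimension has an index $\ind S\in\ZZ\cup\{+\infty\}$, namely $\dim\ker S$ minus that codimension, and $S$ is called Fredholm if its index is finite. Finite-rank perturbations preserve the index. If both diagonal entries of a triangular $2\times2$ block matrix have an index, then the index of the matrix is their sum.

\begin{prop}\label{Pro:index}
Let $T=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be an operator on $X\oplus\omega$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $T$ is positively expansive, then $\cl\DD\subset\sw(A)$. If $T$ is also invertible, then $A$ is Fredholm of negative index.
\item If $T$ is expansive, then $A$ is Fredholm, and either $\ind A\neq0$ or $\TT\subset\sw(A)$.
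\end{enumerate}
\end{prop}

\begin{proof}
Property \eqref{eq:exp} passes to complexifications, so we may assume that $\KK=\CC$. Let $\omega_k$ be the space of sequences whose first $k$ coordinates vanish. Every continuous seminorm on $\omega$ vanishes on some $\omega_k$. Hence so does every operator from $\omega$ into a normed space, and in particular $B$ has finite rank.

Suppose that $T$ is invertible, and denote the entries of $T^{-1}$ by $\tilde A,\tilde B,\tilde C,\tilde D$. Since $B$ and $\tilde B$ have finite rank, $\tilde A$ and $\tilde D$ are inverses of $A$ and $D$ modulo finite-rank operators. Thus $A$ and $D$ are Fredholm, and
\begin{equation}\label{eq:ind}
\ind A+\ind D=\ind T=0.
\end{equation}
Recall also that $\omega$ is the algebraic dual of the space $\varphi$ of finitely supported sequences, and that the operators $S$ on $\omega$ are exactly the transposes of the linear maps $S'$ on $\varphi$.

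(a) Take $p$ as in \eqref{eq:exp}, and $k$ such that $B$ and $p(0,\cdot)$ vanish on $\omega_k$. If $D^nw\in\omega_k$ for all $n\geq0$, then $T^n(0,w)=(0,D^nw)$ for all $n\geq0$, so \eqref{eq:exp} forces $w=0$. Regard $\varphi$ as a $\CC[t]$-module, with $t$ acting as $D'$. We have just shown that the submodule generated by the first $k$ unit vectors has trivial annihilator, so it equals $\varphi$.

By the structure theorem for finitely generated modules over a principal ideal domain, $\varphi$ is the direct sum of $\CC[t]^r$ and a finite-dimensional module. Here $r\geq1$, as $\varphi$ is infinite-dimensional. Therefore $D'-\mu$ has index $-r$, and $D-\mu$ has index $r$, for every $\mu\in\CC$. If $\mu\notin\sw(A)$, then
\[
\ind(T-\mu)=\ind(A-\mu)+r>0,
\]
so $\mu$ is an eigenvalue of $T$. By \eqref{eq:exp} this is impossible when $|\mu|\leq1$. If $T$ is invertible, then \eqref{eq:ind} gives $\ind A=-r$.

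(b) Suppose that $\ind A=0$, so that $\ind D'=0$. A finite-rank perturbation of $D'$ is then bijective. By transposition we get an invertible operator $D_0$ on $\omega$ such that $D-D_0$, and hence $\tilde D-D_0^{-1}$, has finite rank. Choose $k$ such that $B$, $\tilde B$, $D-D_0$, $\tilde D-D_0^{-1}$ and $p(0,\cdot)$ vanish on $\omega_k$.

If $D_0^nw\in\omega_k$ for all $n\in\ZZ$, then $T^n(0,w)=(0,D_0^nw)$ for all $n\in\ZZ$, and so $w=0$. As before, $\varphi$ is finitely generated over the principal ideal domain $\CC[t,t^{-1}]$, with $t$ acting as $D_0'$, and it has rank $r\geq1$. Thus $\ind(D-\mu)=\ind(D_0-\mu)=r$ for every $\mu\neq0$. A point of $\TT\setminus\sw(A)$ would again be an eigenvalue of $T$, contradicting \eqref{eq:exp}.
\end{proof}

We can now state the two obstructions.

\begin{theorem}\label{The:nec}
Let $X$ be any Banach space.
\begin{enumerate}[label=\textup{(\alph*)}]
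\item If $X\oplus\omega$ admits a positively expansive operator, then the Weyl defect spectrum of some operator on $X$ contains a disc.
\item If $X\oplus\omega$ admits an expansive operator, then the Weyl defect spectrum of some operator on $X$ contains a vertical segment.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is contained in Proposition~\ref{Pro:index}. For (b) we keep the notation of its proof. If $\ind A\neq0$, then $A$ or $\tilde A$ has negative index, and its Weyl defect spectrum contains a disc by (F1). Likewise, $\sw(A)$ contains a disc if $\TT$ meets $\sw(A)\setminus\se(A)$. In the remaining case $\TT\subset\se(A)$. For $\mu\in\TT$, the operators
\[
A-\tilde A-(\mu-\mu^{-1})\quad\text{and}\quad(A-\mu)(I+\mu^{-1}\tilde A)
\]
differ by a finite-rank operator. Hence $\se(A-\tilde A)$ contains the segment $[-2i,2i]$.
\end{proof}

In finite dimension $\sw(A)$ is empty, so we recover the theorem of \cite{LM,WW} on $\omega$. We also obtain infinite-dimensional examples. Let $X_G$ be the real space with an unconditional basis constructed by Gowers \cite{Gowers}. Every operator on $X_G$ is the sum of a diagonal operator and a strictly singular one \cite{GM97}.

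\begin{corollary}\label{Cor:neg}
If $X$ is hereditarily indecomposable, or if $X=X_G$, then no operator on $X\oplus\omega$ is expansive or positively expansive.
\end{corollary}

\begin{proof}
Operators on a real or complex hereditarily indecomposable space have countable spectrum \cite{GM93}. If $A$ acts on $X_G$ and $\mu\notin\RR$, then $A-\mu$ is a strictly singular perturbation of an invertible operator, hence Fredholm of index zero. Thus $\sw(A)\subset\RR$. In both cases Theorem~\ref{The:nec} applies.
\end{proof}

The same property of $X_G$ was used in \cite{DFGP} to rule out chaotic operators.

\section{Compact perturbations without bounded orbits}

Let $\II$ stand for $\ZZ$ or $\NN_0$. Given an operator $A$ on $X$ and $u\in X\setminus\{0\}$, we say that $(A,u)$ is \textit{$\II$-expansive} if the only bounded sequence $(x_n)_{n\in\II}$ in $X$ with
\begin{equation}\label{eq:orbit}
x_{n+1}-Ax_n\in\KK u\quad\text{for all }n\in\II
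\end{equation}
is the zero sequence. Such pairs give the operators that we are looking for:

\begin{lemma}\label{Lem:pair}
If $(A,u)$ is $\NN_0$-expansive, then $X\oplus\omega$ admits a positively expansive operator. If $(A,u)$ is $\ZZ$-expansive and $A$ is invertible, then $X\oplus\omega$ admits an expansive operator.
\end{lemma}

\begin{proof}
On $X\oplus\KK^{\II}\cong X\oplus\omega$ define $T(x,w):=(Ax+w_0u,(w_{n+1})_{n\in\II})$. This operator is invertible if $\II=\ZZ$ and $A$ is invertible. The first components $x_n$ of $T^n(x,w)$ satisfy $x_{n+1}=Ax_n+w_nu$. If they are bounded, then they all vanish, and so do $x$ and $w$. Hence \eqref{eq:exp} holds with $p(x,w):=\|x\|$.
\end{proof}

Our construction of $\II$-expansive pairs has three steps:
\begin{enumerate}[label=\arabic*.]
\item We find small perturbations of diagonal matrices which have an approximate eigenvector at each point of $\TT$, or of $\cl\DD$. Their size is $O(n^{-3/4})$, respectively $O(n^{-1/2})$, in dimension $n$.
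\item We show that $A$ has an $\II$-expansive compact perturbation if these matrices can be transplanted to $X$ without increasing their size too much.
\item We show that transplanting costs a factor $O(\sqrt n)$ in general, and $o(\sqrt n)$ if $X$ has non-trivial type.
\end{enumerate}

For a complex Banach space $Y$, let $\WW_\II(Y)$ be the space of functions $f(z)=\sum_{n\in\II}f_nz^n$ on $\TT$ with $f_n\in Y$ and $\|f\|:=\sum_n\|f_n\|<\infty$. For a square matrix $C=(c_{jk})$, let $\|C\|_S$ be the largest of the row sums and column sums of $(|c_{jk}|)$. By Schur's test, $\|C\|_S$ dominates the $\ell^2$ operator norm of $C$.

An \textit{$\II$-model} with \textit{nodes} $\lambda_1,\dots,\lambda_n\in\CC$ consists of an $n\times n$ matrix $C$, scalars $b_j\in\CC$ and functions $f_j\in\WW_\II(\CC)$ such that $\sum_jb_jf_j=1$. The nodes need not be distinct. The \textit{remainders} and the \textit{size} of the model are
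\[
r_j:=(\lambda_j-z)f_j+\sum_kc_{jk}f_k\quad\text{and}\quad s:=\max\Big\{\|C\|_S,\ \sum_j|b_j|\cdot\sum_j\|r_j\|\Big\}.
\]

\begin{lemma}\label{Lem:models}
There is a constant $M$ such that, for every $n\geq1$, there exist:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a $\ZZ$-model with $n$ nodes in $\TT$ and size at most $Mn^{-3/4}$;
\item an $\NN_0$-model with $n$ nodes in $3\cl\DD$ and size at most $Mn^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can always add nodes with $f_j=0$, $b_j=0$ and a zero row and column in $C$. Small values of $n$ are covered by the model with the single node $1$, $b_1=f_1=1$ and $C=0$. It therefore suffices to construct, for each integer $N\geq3$, a model with $O(N)$ nodes and size $O(N^{-3/4})$ in (a), and a model with $O(N^2)$ nodes and size $O(N^{-1})$ in (b).

(a) Let $\zeta_1,\dots,\zeta_N$ be the $N$-th roots of unity and let $\delta:=N^{-3/4}$. Let $\chi_j$ be the function on $\TT$ which equals $1$ at $\zeta_j$, vanishes at the other roots, and is affine in the argument between consecutive roots. Then $\sum_j\chi_j=1$. For $1\leq j\leq N$ and $0\leq l\leq12$ put
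\[
\lambda_{j,l}:=\zeta_j\quad\text{and}\quad f_{j,l}(z):=\chi_j(z)\Big(\frac{z-\zeta_j}{\delta}\Big)^l.
\]
Set $b_{j,0}:=1$ and $c_{(j,l),(j,l+1)}:=\delta$ for $l<12$, all other coefficients being zero. Then $\|C\|_S=\delta$, and the only non-zero remainders are
\[
r_{j,12}=-N^9\chi_j(z)(z-\zeta_j)^{13}.
\]
Their supremum norms and Lipschitz constants are $O(N^{-3})$. The norm of $\WW_\ZZ(\CC)$ is dominated by a multiple of the Lipschitz norm, by the Cauchy--Schwarz inequality and Parseval's identity. Hence $\sum|b_{j,l}|\cdot\sum\|r_{j,l}\|=O(N^{-1})$.

(b) Let $k_w(\zeta):=\exp(\zeta\cl w-|w|^2/2)$. We use the atomic decomposition of the Fock space, due to Janson, Peetre and Rochberg \cite{JPR} (see also \cite[Theorem~2.34]{Zhu}). It provides a lattice $\Gamma=\rho(\ZZ+i\ZZ)$, with $\rho>0$, such that every entire function $g$ for which $|g(\zeta)|e^{-|\zeta|^2/2}$ is area-integrable has the form $\sum_{v\in\Gamma}a_vk_v$ with $\sum_v|a_v|<\infty$.

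Fix such an expansion of $g(\zeta)=\zeta$, and let $a:=\sum_v|a_v|$. A direct computation gives $k_v(\zeta-w)k_w(\zeta)=e^{-i\operatorname{Im}(w\cl v)}k_{w+v}(\zeta)$. Consequently, the functions $f_w(z):=k_w(Nz)$ satisfy
\begin{equation}\label{eq:fock}
\Big(z-\frac wN\Big)f_w=\frac1N\sum_{v\in\Gamma}a_ve^{-i\operatorname{Im}(w\cl v)}f_{w+v}\quad\text{for every }w\in\Gamma.
\end{equation}
Index the model by $J:=\{w\in\Gamma:|w|\leq3N\}$, which has $O(N^2)$ elements. Put $\lambda_w:=w/N$ and
\[
c_{w,w+v}:=N^{-1}a_ve^{-i\operatorname{Im}(w\cl v)}\quad\text{whenever }w,\,w+v\in J.
\]
Since $f_0=1$, we can take $b_0:=1$ and $b_w:=0$ for $w\neq0$. Clearly $\|C\|_S\leq a/N$. The remainder $r_w$ is minus the part of the right-hand side of \eqref{eq:fock} in which $w+v\notin J$. The norm of $f_v$ in $\WW_{\NN_0}(\CC)$ is $\exp(N|v|-|v|^2/2)$, which is at most $e^{-3N^2/2}$ for $v\notin J$. Thus $\sum_w\|r_w\|=O(Ne^{-3N^2/2})$.
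\end{proof}

We turn to the second step. Write $u^\perp:=\{\psi\in X_\CC^*:\psi(u)=0\}$, and let $\psi\otimes x$ denote the operator $y\mapsto\psi(y)x$. We say that $\lambda_1,\dots,\lambda_n$ are \textit{realized for $(A,u)$ with cost $\gamma$} if, for every $\eta>0$, there are $\psi_j\in u^\perp$ and $x_j\in X_\CC$ such that:
\begin{enumerate}[label=(R\arabic*)]
\item $\|(A^*-\lambda_j)\psi_j\|\leq\eta\|\psi_j\|$ for all $j$;
\item $\psi_j(x_k)=\delta_{jk}$ and, when $\KK=\RR$, also $\psi_j(\cl{x_k})=0$, for all $j,k$;
\item $\|\sum_{j,k}c_{jk}\,\psi_j\otimes x_k\|\leq\gamma\|C\|_S$ for every $n\times n$ matrix $C$.
\end{enumerate}

\begin{prop}\label{Pro:Baire}
Suppose that countably many functionals in $X^*$ separate the points of $X$. Assume that, for every compact operator $K$ on $X$ and every $\eps>0$, there is an $\II$-model of size $s$ whose nodes are realized for $(A+K,u)$ with a cost $\gamma$ such that $\gamma s<\eps$. Then $(A+K,u)$ is $\II$-expansive for a dense set of compact operators $K$.
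\end{prop}

\begin{proof}
For $\phi\in X^*$ with $\|\phi\|\leq1$ and $m\in\NN$, let $G(\phi,m)$ be the set of compact operators $K$ on $X$ such that
\[
\big\|\big((A+K)^*-z\big)E-\phi\big\|<1/m\quad\text{for some }E\in\WW_\II(u^\perp).
\]
This set is open, and we claim that it is dense. The assumption is unchanged when a compact operator is added to $A$, so it suffices to show that $0$ lies in the closure of $G(\phi,m)$.

Let $0<\eps<1/(2m)$, and take a model with $\gamma s<\eps^2$. Given $\eta>0$, choose $\psi_j$ and $x_j$ satisfying (R1)--(R3). Multiplying all the $\psi_j$ and dividing all the $x_j$ by the same number, we may assume that $\max_j\|\psi_j\|=1$. Then (R3), applied to matrices with one non-zero entry, gives $\|x_k\|\leq\gamma$ for all $k$. Define
\[
R:=\sum_{j,k}c_{jk}\,\psi_j\otimes x_k\quad\text{and}\quad y:=\sum_kb_kx_k.
\]
If $\KK=\RR$, add to $R$ and $y$ their conjugates. In either case $R$ is an operator on $X$, the vector $y$ lies in $X$, and (R2) gives
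\[
R^*\psi_k=\sum_jc_{jk}\psi_j\quad\text{and}\quad\psi_k(y)=b_k.
\]
Now put
\[
t:=\frac\gamma\eps\sum_j|b_j|,\qquad K:=R+t^{-1}\phi\otimes y,\qquad E:=t\sum_jf_j\psi_j.
\]
We have $\|K\|\leq2\gamma s+2\eps\leq4\eps$. Since $E(z)(y)=t\sum_jb_jf_j(z)=t$, we also have
\[
\big((A+K)^*-z\big)E-\phi=t\sum_jr_j\psi_j+t\sum_jf_j\,(A^*-\lambda_j)\psi_j.
\]
The first term on the right has norm at most $\gamma s/\eps<\eps$. The second has norm at most $t\eta\sum_j\|f_j\|$, which is less than $\eps$ for small $\eta$, because $t$ and the $f_j$ do not depend on $\eta$. Hence $K\in G(\phi,m)$, and the claim follows.

By Baire's theorem, a dense set of compact operators $K$ belong to $G(\phi,m)$ for all $m$ and all $\phi$ in a countable separating subset of the unit ball of $X^*$. Fix such a $K$, and let $(x_n)_{n\in\II}$ be a bounded sequence satisfying \eqref{eq:orbit} for $A+K$. For $E=\sum_nE_nz^n\in\WW_\II(u^\perp)$, with $E_{-1}:=0$ if $\II=\NN_0$, we have
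\[
\sum_{n\in\II}\big((A+K)^*E_n-E_{n-1}\big)(x_n)=\sum_{n\in\II}E_n\big((A+K)x_n-x_{n+1}\big)=0.
\]
It follows that
\[
|\phi(x_0)|\leq\big\|\big((A+K)^*-z\big)E-\phi\big\|\cdot\sup_n\|x_n\|.
\]
Thus $\phi(x_0)=0$ for every $\phi$ in the separating set, and so $x_0=0$. The same argument applies to the translates of the sequence, so every $x_n$ vanishes.
\end{proof}

For the third step we need approximate eigenvectors in good position. A finite family $(\xi_j)$ of non-zero vectors is \textit{$\kappa$-unconditional} if
\[
\Big\|\sum_j\theta_ja_j\xi_j\Big\|\leq\kappa\Big\|\sum_ja_j\xi_j\Big\|
\]
for all complex $a_j$ and $\theta_j$ with $|\theta_j|\leq1$. Passing to differences to gain unconditionality is an idea of Brunel and Sucheston \cite{BS}.

\begin{lemma}\label{Lem:unc}
Let $\lambda_1,\dots,\lambda_n\in\se(A)$ and $\eta>0$. There are unit vectors $\xi_j\in u^\perp$ with $\|(A^*-\lambda_j)\xi_j\|\leq\eta$ such that $(\xi_1,\dots,\xi_n)$ is $32$-unconditional. If $\KK=\RR$, they can be chosen so that $(\xi_1,\dots,\xi_n,\cl{\xi_1},\dots,\cl{\xi_n})$ is $32$-unconditional.
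\end{lemma}

\begin{proof}
We treat $\KK=\RR$; for $\KK=\CC$ one omits the conjugates and takes $b=0$ below. By (F2), each $\lambda_j$ has a normalized singular sequence $(\phi_{j,k})_k$ in $u^\perp$ with mutual distances at least $1$. Put $\Delta_j(k,l):=\phi_{j,k}-\phi_{j,l}$.

Fix a free ultrafilter on $\NN$. For a bounded function of finitely many ordered indices, let $\Lim$ denote its iterated limit along the ultrafilter, with the first index outermost. This operation is linear and monotone, and is unaffected by inserting indices on which the function does not depend.

We first observe the following. Let $(v_k)$ be a bounded sequence in $X_\CC^*$, let $k,l$ be consecutive in the ordering of the indices, and let $G$ be a bounded $X_\CC^*$-valued function of the other indices. Then
\begin{equation}\label{eq:delete}
\Lim\|G\|\leq\Lim\|G+v_k-v_l\|.
\end{equation}
Indeed, replace $k,l$ by $m+1$ consecutive indices $k^0,\dots,k^m$. By telescoping,
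\[
\|G\|\leq\frac1m\sum_{q=1}^m\|G+v_{k^{q-1}}-v_{k^q}\|+\frac2m\sup_k\|v_k\|.
\]
The limit of each of the $m$ summands is the right-hand side of \eqref{eq:delete}, and we let $m\to\infty$.

For $a,b\in\CC^n$, using the order $k_1,l_1,k_2,l_2,\dots$, define the seminorm
\[
\rho(a,b):=\Lim\Big\|\sum_j\big(a_j\Delta_j(k_j,l_j)+b_j\cl{\Delta_j(k_j,l_j)}\big)\Big\|.
\]
By \eqref{eq:delete}, replacing some of the $a_j$ by zero does not increase $\rho(a,0)$. In particular $\rho(a,0)\geq\max_j|a_j|$. By convexity, $\rho(\theta a,0)\leq\rho(a,0)$ for $\theta\in[0,1]^n$, the product being coordinatewise. Splitting $\theta$ into the positive and negative parts of its real and imaginary parts, we get $\rho(\theta a,0)\leq4\rho(a,0)$ whenever $\max_j|\theta_j|\leq1$. The same statements hold for $\rho(0,b)$.

Now use the order $k_1,l_1,k_1',l_1',k_2,\dots$ and set
\[
\xi_j:=\Delta_j(k_j,l_j)+i\Delta_j(k_j',l_j'),\qquad\nu(a,b):=\Lim\Big\|\sum_j(a_j\xi_j+b_j\cl{\xi_j})\Big\|.
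\]
The terms with unprimed indices give $\rho(a,b)$, and those with primed indices give $\rho(a,-b)$. By \eqref{eq:delete} and the triangle inequality, $\nu(a,b)$ lies between the maximum and the sum of these two numbers. Therefore
\[
\max\{\rho(a,0),\rho(0,b)\}\leq\nu(a,b)\leq2\rho(a,0)+2\rho(0,b).
\]
Hence $\nu$ is a norm on $\CC^{2n}$, and its unit vector basis is $16$-unconditional.

Finally, $\Lim$ is the limit along the product ultrafilter on $\NN^{4n}$. The seminorms whose limit defines $\nu$ are uniformly Lipschitz on $\CC^{2n}$, so they converge uniformly on the unit sphere of $\nu$. We can therefore choose all the indices arbitrarily large and such that the corresponding seminorm lies between $\nu/\sqrt2$ and $\sqrt2\,\nu$. The resulting family is $32$-unconditional, $\|\xi_j\|\geq1/\sqrt2$, and $\|(A^*-\lambda_j)\xi_j\|$ is as small as we wish. It remains to normalize.
\end{proof}

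We write $\pi_2$ for the $2$-summing norm and refer to \cite{DJT} for the following facts. The identity of an $m$-dimensional space has $2$-summing norm $\sqrt m$. A $2$-summing operator extends to any larger Banach space with the same $2$-summing norm. Between Hilbert spaces, $\pi_2$ is the Hilbert--Schmidt norm. Non-trivial type passes to duals and to complexifications.

For an infinite-dimensional complex Banach space $Y$, let $d_k$ be the supremum of the Banach--Mazur distances between its $k$-dimensional subspaces and $\ell^2_k$. By a theorem of Milman and Wolfson \cite{MW},
\begin{equation}\label{eq:MW}
d_k=o(\sqrt k)\quad\text{if $Y$ has non-trivial type}.
\end{equation}
The complex case follows from the real one by averaging a Euclidean norm over the unimodular scalars. The next lemma is a diagonal version of the Kadec--Snobar projection theorem, together with an improvement based on \eqref{eq:MW}.

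\begin{lemma}\label{Lem:factor}
Let $Y$ be an infinite-dimensional complex Banach space. There is a sequence $\beta_m=O(\sqrt m)$, with $\beta_m=o(\sqrt m)$ if $Y$ has non-trivial type, which has the following property. For every normalized $32$-unconditional family $(\xi_1,\dots,\xi_m)$ in $Y$ there are numbers $\tau_j>0$ and operators $U:\ell^2_m\to Y$ and $W:Y\to\ell^2_m$ such that
\[
Ue_j=\xi_j/\tau_j,\qquad WU=I,\qquad\|U\|\leq64,\qquad\|W\|\leq\beta_m.
\]
\end{lemma}

\begin{proof}
Let $\kappa:=32$ and let $V$ be the span of the family. For $\epsilon\in\{\pm1\}^m$, let $D_\epsilon$ be the operator on $V$ that multiplies $\xi_j$ by $\epsilon_j$, and let $\EE$ denote the average over $\epsilon$. By Pietsch's domination theorem there is a probability measure $\mathbb P$ on the unit ball of $V^*$ such that $\|v\|^2\leq m\int|f(v)|^2\,d\mathbb P(f)$ for all $v\in V$. Put
\[
\sigma_j^2:=m\int|f(\xi_j)|^2\,d\mathbb P(f)\quad\text{and}\quad\tau_j:=\min\{\sigma_j,d_m\}.
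\]
For $v=\sum_j\alpha_j\xi_j$ we have
\begin{equation}\label{eq:pietsch}
\EE\|D_\epsilon v\|^2\leq m\,\EE\int|f(D_\epsilon v)|^2\,d\mathbb P(f)=\sum_j\sigma_j^2|\alpha_j|^2.
\end{equation}
Comparison with a Euclidean norm also gives $\EE\|D_\epsilon v\|^2\leq d_m^2\sum_j|\alpha_j|^2$. Since $\|v\|\leq\kappa\|D_\epsilon v\|$, splitting the indices according to whether $\tau_j=\sigma_j$ shows that $\|U\|\leq2\kappa$.

The functionals $f\circ D_\epsilon$ have norm at most $\kappa$, and $\tau_j\leq\sigma_j$. The equality in \eqref{eq:pietsch} therefore shows that $U^{-1}:V\to\ell^2_m$ has $2$-summing norm at most $\kappa\sqrt m$. Extend it to $W:Y\to\ell^2_m$ with $\pi_2(W)\leq\kappa\sqrt m$. This proves the lemma with $\beta_m=\kappa\sqrt m$.

Suppose now that $Y$ has non-trivial type. We claim that for each $k\geq1$ there is an orthogonal projection $P_k$ on $\ell^2_m$, of rank less than $k$, such that
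\begin{equation}\label{eq:kolm}
\|(I-P_k)W\|\leq\theta_k:=\kappa\sqrt m\,d_k/\sqrt k.
\end{equation}
Otherwise we could choose $y_1,\dots,y_k$ in the unit ball of $Y$ such that each $Wy_q$ is at distance greater than $\theta_k$ from the span of the preceding ones. The square root $g$ of the Gram determinant of $Wy_1,\dots,Wy_k$ would then exceed $\theta_k^k$. Take an isomorphism $S$ from $\ell^2_k$ onto the span of the $y_q$ with $\|S\|\leq1$ and $\|S^{-1}\|\leq d_k$. The Hilbert--Schmidt norm of $WS$ is at most $\kappa\sqrt m$, so the product of its $k$ singular values is at most $(\kappa\sqrt{m/k})^k$. Hadamard's inequality gives
\[
g\leq(\kappa\sqrt{m/k})^k\prod_q\|S^{-1}y_q\|\leq\theta_k^k,
\]
a contradiction. This proves \eqref{eq:kolm}.

Let $v$ lie in the unit ball of $V$. The coordinates of $Wv$ have modulus at most $\kappa d_m$, because $\tau_j\leq d_m$, and $WD_\epsilon v$ is obtained by changing their signs. Since $\sum_j\|P_ke_j\|^2<k$, we obtain
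\[
\|Wv\|^2=\EE\|P_kWD_\epsilon v\|^2+\EE\|(I-P_k)WD_\epsilon v\|^2\leq k\kappa^2d_m^2+\kappa^2\theta_k^2.
\]
Thus $\|W|_V\|\leq\delta_m$, where
\[
\delta_m^2:=\inf_k\big(k\kappa^2d_m^2+\kappa^4m\,d_k^2/k\big).
\]
By \eqref{eq:MW}, letting first $m$ and then $k$ tend to infinity, $\delta_m=o(\sqrt m)$.

For any $k$, apply the Hahn--Banach theorem to each coordinate in an orthonormal basis of the range of $P_k$. This extends $P_kW|_V$ to an operator $W_k$ on $Y$ of norm at most $\sqrt k\,\delta_m$. Then $(I-P_k)W+W_k$ agrees with $W$ on $V$, so it can replace $W$. For the best choice of $k$ its norm is at most
\[
\beta_m:=\min_k\big(\kappa\sqrt m\,d_k/\sqrt k+\sqrt k\,\delta_m\big),
\]
and $\beta_m=o(\sqrt m)$ by \eqref{eq:MW} again.
\end{proof}

We can now put the three steps together.

\begin{theorem}\label{The:perturb}
Suppose that countably many functionals in $X^*$ separate the points of $X$. Let $A$ be an operator on $X$ and let $u\in X\setminus\{0\}$.
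\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\TT\subset\se(A)$, then $(A+K,u)$ is $\ZZ$-expansive for a dense set of compact operators $K$.
\item If $3\cl\DD\subset\se(A)$ and $X$ has non-trivial type, then $(A+K,u)$ is $\NN_0$-expansive for a dense set of compact operators $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ be compact, and let $\lambda_1,\dots,\lambda_n\in\se(A)=\se(A+K)$. Put $m:=n$ if $\KK=\CC$ and $m:=2n$ if $\KK=\RR$. Given $\eta>0$, Lemma~\ref{Lem:unc} applied to $A+K$ gives an unconditional family of $m$ vectors in $Y:=X_\CC^*$. We apply Lemma~\ref{Lem:factor} to this family. The functionals $\psi_j:=\xi_j/\tau_j$, for $j\leq n$, lie in $u^\perp$ and satisfy (R1) for $A+K$.

The first $n$ coordinates of $W$ are elements $x_k^{**}\in X_\CC^{**}$ with $\|\sum_ka_kx_k^{**}\|\leq\beta_m\|a\|_2$. By the principle of local reflexivity there are vectors $x_k\in X_\CC$ which act as $x_k^{**}$ on the span of the family and satisfy $\|\sum_ka_kx_k\|\leq2\beta_m\|a\|_2$. Then (R2) follows from $WU=I$. Moreover $\|(\psi_j(x))_j\|_2\leq64\|x\|$ for all $x\in X_\CC$, so (R3) holds with $\gamma=128\beta_m$.

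Hence any $n$ points of $\se(A)$ are realized for $(A+K,u)$ with cost $O(\sqrt n)$, and with cost $o(\sqrt n)$ if $X$ has non-trivial type. For the models of Lemma~\ref{Lem:models}, the product of cost and size is $O(n^{-1/4})$ in case (a) and $o(1)$ in case (b). We conclude by Proposition~\ref{Pro:Baire}.
\end{proof}

\section{Expansive operators on $X\oplus\omega$}

We begin with invertible positively expansive operators, for which no perturbation is needed. The operator below follows the pattern of \cite[Theorem~3.1]{LM}, with the forward shift replaced by an arbitrary isomorphic embedding.

\begin{theorem}\label{The:inv}
For every Banach space $X$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X\oplus\omega$ admits an invertible positively expansive operator;
\item $\sw(A)\neq\se(A)$ for some operator $A$ on $X$;
\item $X$ is isomorphic to a proper closed subspace of finite codimension.
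\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{Pro:index}(a) shows that (i) implies (ii).

Assume (ii), and let $A-\mu$ be Fredholm of negative index. Then $X$ carries a Fredholm operator of negative index, namely $A-\mu$ if $\KK=\CC$ and $(A-\mu)(A-\cl\mu)$ if $\KK=\RR$. Add to it a finite-rank operator that maps its kernel injectively into a complement of its range and vanishes on a complement of its kernel. The result is an isomorphism onto a proper closed subspace of finite codimension.

Assume (iii), and write $X=JX\oplus F$, where $J$ is an isomorphic embedding and $0<\dim F<\infty$. After multiplying $J$ by a large number we have $\|Jx+f\|\geq2\|x\|$ for all $x\in X$ and $f\in F$. The operator
\[
T(x,(f_0,f_1,\dots)):=(Jx+f_0,(f_1,f_2,\dots))
\]
is invertible on $X\oplus F^{\NN_0}\cong X\oplus\omega$. The first components $x_n$ of an orbit satisfy $\|x_{n+1}\|\geq2\|x_n\|$. If they are bounded, then they all vanish, and so does every $f_n=x_{n+1}-Jx_n$. Hence \eqref{eq:exp} holds with $p(x,f):=\|x\|$.
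\end{proof}

To cover weakly compactly generated spaces we use a standard separable reduction, in the manner of Amir and Lindenstrauss \cite{AL}.

\begin{lemma}\label{Lem:WCG}
Let $A$ be an operator on a weakly compactly generated space $X$. Then $X=X_1\oplus X_2$, where $X_1$ and $X_2$ are closed and $A$-invariant, $X_1$ is separable, and $\se(A)\subset\se(A|_{X_1})$.
\end{lemma}

\begin{proof}
Let $L$ be an absolutely convex weakly compact set with dense span. Choose a singular sequence for each point of a countable dense subset of $\se(A)$. By enlarging countable subsets of $X$ and $X^*$ alternately, we obtain separable closed subspaces $X_1\subset X$ and $Z\subset X^*$ such that:
\begin{enumerate}[label=$\bullet$]
\item $Z$ contains the chosen sequences, or their real and imaginary parts if $\KK=\RR$;
\item $AX_1\subset X_1$ and $A^*Z\subset Z$;
\item $\|x\|=\sup\{|\phi(x)|:\phi\in Z,\ \|\phi\|\leq1\}$ for every $x\in X_1$;
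\item $\sup_L|\phi|=\sup_{L\cap X_1}|\phi|$ for every $\phi\in Z$.
\end{enumerate}
Let $X_2$ be the annihilator of $Z$ in $X$. It is $A$-invariant, and $\|x_1\|\leq\|x_1+x_2\|$ for $x_1\in X_1$ and $x_2\in X_2$. Thus $X_1+X_2$ is a closed direct sum.

A functional $\phi$ vanishing on this sum belongs to the weak$^*$ closure of $Z$. By the Mackey--Arens theorem it can be approximated uniformly on $L$ by elements of $Z$. Hence $\sup_L|\phi|=\sup_{L\cap X_1}|\phi|=0$, and $\phi=0$. This shows that $X=X_1\oplus X_2$. The chosen sequences vanish on $X_2$, so their restrictions are singular sequences for $A|_{X_1}$. The inclusion follows from (F1) and (F2).
\end{proof}

Here is our answer to Problem~\ref{Pbm:main} for expansive operators.

\begin{theorem}\label{The:exp}
For a Banach space $X$ satisfying \textup{(H)}, and in particular for a separable or reflexive one, the following are equivalent:
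\begin{enumerate}[label=\textup{(\roman*)}]
\item $X\oplus\omega$ admits an expansive operator;
\item $\sw(A)$ contains a vertical segment for some operator $A$ on $X$;
\item $X$ is isomorphic to a proper closed subspace of finite codimension, or $\TT\subset\se(A)$ for some invertible operator $A$ on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{The:nec}(b) shows that (i) implies (ii).

Suppose that $\sw(A)$ contains the segment $a+i[b,c]$, where $a,b,c\in\RR$ and $b<c$. If $\sw(A)\neq\se(A)$, then Theorem~\ref{The:inv} gives the first alternative in (iii). Otherwise, by (F3), the essential defect spectrum of the invertible operator $\exp\big(2\pi(A-a)/(c-b)\big)$ contains $\TT$.

Assume (iii). In the first alternative we apply Theorem~\ref{The:inv}. In the second, suppose first that countably many functionals separate the points of $X$, and fix $u\neq0$. Theorem~\ref{The:perturb}(a) gives a compact operator $K$, small enough for $A+K$ to be invertible, such that $(A+K,u)$ is $\ZZ$-expansive. Then (i) follows from Lemma~\ref{Lem:pair}.

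If $X$ is weakly compactly generated, decompose it as in Lemma~\ref{Lem:WCG}. The operator $A|_{X_1}$ is invertible, so the previous case gives an expansive operator on $X_1\oplus\omega$. Its direct sum with $2I_{X_2}$ is expansive on $X\oplus\omega$.
\end{proof}

When $\KK=\CC$ the direction of the segment is irrelevant, since $A$ can be rotated. When $\KK=\RR$ it matters: the space $X_G$ has diagonal operators whose essential defect spectrum is $[0,1]$, and yet $X_G\oplus\omega$ has no expansive operator. We next obtain the counterpart for positive expansivity.

\begin{theorem}\label{The:pos}
Let $X$ be a Banach space of non-trivial type satisfying \textup{(H)}, for instance a superreflexive space. Then $X\oplus\omega$ admits a positively expansive operator if and only if $\sw(A)$ contains a disc for some operator $A$ on $X$.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{The:nec}(a). Conversely, by Theorem~\ref{The:inv} we may assume that $\se(A)$ contains an open disc, with centre $\mu$ say. For large $t>0$, the real polynomial $q(z):=t(z-\mu)(z-\cl\mu)$ maps this disc onto a set containing $3\cl\DD$. Thus $3\cl\DD\subset\se(q(A))$ by (F3). We now apply Theorem~\ref{The:perturb}(b) and Lemma~\ref{Lem:pair}. In the weakly compactly generated case we first pass to the summand $X_1$ of Lemma~\ref{Lem:WCG}, as in the previous proof.
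\end{proof}

Since every disc contains a vertical segment, Theorems~\ref{The:nec} and~\ref{The:exp} have the following consequence, which needs no assumption on type.

\begin{corollary}\label{Cor:pos-exp}
If $X$ satisfies \textup{(H)} and $X\oplus\omega$ admits a positively expansive operator, invertible or not, then it also admits an expansive operator.
\end{corollary}

In the presence of an unconditional decomposition we are free to design the operator $A$, and the type assumption can be avoided.

\begin{theorem}\label{The:uncond}
Let $X$ be a complex separable Banach space with an unconditional Schauder decomposition into infinitely many non-zero subspaces. Then $X\oplus\omega$ admits a positively expansive operator and an expansive operator.
\end{theorem}

\begin{proof}
Let $(P_j)_{j\geq1}$ be the projections of the decomposition. After renorming, $\|\sum_j\theta_jP_j\|\leq\sup_j|\theta_j|$ for all bounded complex sequences $(\theta_j)$. Write $X_j:=P_jX$ and $X_j^*:=P_j^*X^*$.

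We claim that for every $\eps>0$ there is an $n$ with the following property. There are sets $J\subset\NN$ of cardinality $n$, with $\min J$ arbitrarily large, and elements $x_j\in X_j$ and $\psi_j\in X_j^*$ for $j\in J$, such that $\|\psi_j\|=\psi_j(x_j)=1$ and (R3) holds with $\gamma=2\eps\sqrt n$.

Call $k$ \textit{small} if, for every $m$, there are $k$ unit vectors whose sum has norm at most $\eps\sqrt k$ and which lie either in distinct spaces $X_j$ with $j\geq m$, or in distinct spaces $X_j^*$ with $j\geq m$. There are two cases:
\begin{enumerate}[label=\arabic*.]
\item Some $n$ is small. If the unit vectors are $x_j\in X_j$, choose norming functionals $\psi_j\in X_j^*$. The coefficients of the $x_k$ in $\sum_{j,k}c_{jk}\psi_j(x)x_k$ have modulus at most $\|C\|_S\|x\|$, so (R3) holds with $\gamma=\|\sum_kx_k\|\leq\eps\sqrt n$. If the unit vectors are $\psi_j\in X_j^*$, choose $x_j\in X_j$ with $\psi_j(x_j)=1$ and $\|x_j\|\leq2$. The same estimate for the adjoint gives (R3) with $\gamma=2\eps\sqrt n$.
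\item No integer is small. Let $J$ have cardinality $n$, with $\min J$ large enough in terms of $n$. For $\|x\|\leq1$ and $k\leq n$, the $k$-th largest of the numbers $\|P_jx\|$, $j\in J$, is at most $1/(\eps\sqrt k)$. Hence
\[
\sum_{j\in J}\|P_jx\|^2\leq\eps^{-2}(1+\log n),
\]
and the same estimate holds in $X^*$. Any unit vectors $x_j\in X_j$ and $\psi_j\in X_j^*$ with $\psi_j(x_j)=1$ therefore satisfy (R3) with $\gamma=\eps^{-2}(1+\log n)$. This is at most $2\eps\sqrt n$ for large $n$.
\end{enumerate}
The claim is proved.

Let $n_q$ correspond to $\eps=1/q$. Choose pairwise disjoint sets $J_{q,l}\subset\NN\setminus\{1\}$, for $q,l\in\NN$, such that $J_{q,l}$ is as in the claim for $\eps=1/q$. On each $J_{q,l}$, let the $\lambda_j$ enumerate the nodes of the model of Lemma~\ref{Lem:models}(b) with $n_q$ nodes. Put $\lambda_j:=0$ for all other $j$. Define $A:=\sum_j\lambda_jP_j$ and fix $u\in X_1\setminus\{0\}$.

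For every compact operator $K$ we have $\|((A+K)^*-\lambda_j)\psi_j\|\leq\|P_jK\|$, which tends to $0$ as $j\to\infty$. Letting $l\to\infty$, we see that the nodes of the $q$-th model are realized for $(A+K,u)$ with cost $2\sqrt{n_q}/q$. The product of cost and size is at most $2M/q$. Proposition~\ref{Pro:Baire} and Lemma~\ref{Lem:pair} now give a positively expansive operator, and Corollary~\ref{Cor:pos-exp} gives an expansive one.
\end{proof}

\begin{remark}
Let $X$ be the complexification of $X_G$. By Theorem~\ref{The:uncond}, the space $X\oplus\omega$ has expansive and positively expansive operators, while $X_G\oplus\omega$ has neither by Corollary~\ref{Cor:neg}. Moreover, every operator on $X$ is diagonal plus strictly singular, so every Fredholm operator on $X$ has index zero. By Theorem~\ref{The:inv}, no operator on $X\oplus\omega$ is both invertible and positively expansive. Thus the second alternative in Theorem~\ref{The:exp}(iii) cannot be omitted.
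\end{remark}

The type assumption in Theorem~\ref{The:pos} is used only to improve the cost from $O(\sqrt n)$ to $o(\sqrt n)$. This improvement is not available on every space. Pisier \cite{Pisier} constructed a Banach space on which every projection of rank $n$ has norm at least $c\sqrt n$, for a fixed $c>0$, and (R3) applied to the identity matrix bounds the norm of such a projection. We are left with the following problem:

\begin{pbm}
Let $X$ be a separable Banach space carrying an operator whose Weyl defect spectrum contains a disc. Must $X\oplus\omega$ admit a positively expansive operator?
\end{pbm}

By Theorem~\ref{The:exp}, such a space $X\oplus\omega$ always admits an expansive operator.

\end{document}
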